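\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\curl}{\nabla\wedge}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}

\title{Near-Cloaking for the Full Maxwell Equations:\\
Optimal Rates for Every Scaling of the Conducting Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regularized transformation-optics cloak for the time-harmonic Maxwell equations. The cloak is lined with a conducting layer whose permittivity, conductivity and permeability scale like arbitrary real powers of the regularization parameter. For every choice of the three powers we find the optimal order of the scattering amplitude, uniformly in the passive and active contents. All three tensors may be anisotropic and merely measurable, and we also determine how H\"older regularity changes the rates. The upper bounds hold for cloaks of general smooth shape, and each is attained when the cloaked region is a ball. In particular, we obtain a necessary and sufficient condition on the three powers for this class of cloaks to hide arbitrary passive contents.
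\end{abstract}

\section{Introduction}

Transformation optics \cite{GLU,Leo,PSS} hides a region from electromagnetic (EM) waves by surrounding it with a singular medium. One can remove the singularity by blowing up a set of small diameter $\rho$ instead of a point \cite{KSVW}, at the price of a small scattered field. This paper determines how small that field is when the hidden contents are arbitrary.

An EM medium consists of a permittivity $\varepsilon$, a permeability $\mu$ and a conductivity $\sigma$. It is \emph{regular} if these are bounded, measurable, real symmetric matrix functions, with $\varepsilon,\mu$ uniformly positive and $\sigma\ge0$. Suppose that $\varepsilon=\mu=\Id$ and $\sigma=0$ outside a bounded domain $\Omega\subset\R^3$. Fix a frequency $\omega>0$. An \emph{incident field} is an entire solution of $\curl E^i=i\omega H^i$, $\curl H^i=-i\omega E^i$. Given such a field and a current $J\in L^2(\Omega)^3$, the total field $\widetilde E,\widetilde H\in H_{loc}(\curl;\R^3)$ solves
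\begin{equation}\label{max}
\curl\widetilde E=i\omega\mu\widetilde H,\qquad
\curl\widetilde H=(\sigma-i\omega\varepsilon)\widetilde E+J\qquad\text{in }\R^3,
\end{equation}
and $(\widetilde E-E^i,\widetilde H-H^i)$ is radiating in the sense of Silver and M\"uller. Visibility is measured by the \emph{scattering amplitude} $A$, defined by
\[
\widetilde E(x)-E^i(x)=\frac{e^{i\omega|x|}}{|x|}A(\hat x)+O(|x|^{-2}),\qquad \hat x=x/|x|\in\Sp .
\]

A regularized cloak alone does not hide all contents uniformly, because some contents resonate. Kohn, Onofrei, Vogelius and Weinstein \cite{KOVW} found this for the Helmholtz equation and remedied it with a lossy layer. Liu and Zhou \cite{LZ} did the same for spherical EM cloaks with uniform contents. Bao and Liu \cite{BL} obtained the rate $\rho^3$ for general shapes and arbitrary passive contents, with one particular layer. Cloaks generated by curves and planar sets are treated in \cite{DLU}.

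The work closest to ours is that of Bao, Liu and Zou \cite{BLZ}. They considered layers whose permittivity, conductivity and permeability have sizes $\rho^{1-r}$, $\rho^{1-s}$ and $\rho^{1-t}$, the permeability being a constant scalar. For a restricted range of $(r,s,t)$ they bounded $A$ uniformly in passive and active contents. Nguyen and Tran \cite{NT} showed that these rates are not always optimal for a fixed content. For a spherical cloak with a fixed non-resonant interior, they obtained the optimal orders $\rho^3$ for incident waves and $\rho^2$ for interior currents, whereas \cite{BLZ} gives $\rho^2$ and $\rho$ for a fixed layer. Their theorem needs no lossy layer, but its constant depends on the cloaked medium.

Here we find the optimal content-independent rates for all $(r,s,t)\in\R^3$, and we allow an anisotropic measurable permeability. As in \cite{BL,BLZ}, we pass from the power dissipated in the layer to weak norms of boundary values. We do so on the scale of the penetration depth, and we then compare the cloak with the best of three ideal obstacles. For the lower bounds we construct contents that act as matched antennas.

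Several of our tools come from elsewhere. The smoothing of H\"older coefficients at the scale of the wavelength (Lemma~\ref{trace}) and the oscillating coefficient that shows its sharpness (Lemma~\ref{dipole}) go back to Colombini, De Giorgi and Spagnolo \cite{CDS}; see \cite{CZ} for such oscillations in a space variable. Lemma~\ref{mag} uses an $L^2$-stable regular decomposition as in \cite{PZ}. The idea of Lemma~\ref{port} is the conjugate matching of antenna theory.

Section 2 describes the cloak and states the results. Section 3 contains the proofs.

\section{The near-cloak and the main results}

Let $D\Subset\Omega$ be a smooth, simply connected domain that contains the origin and has connected boundary $\Gamma$. Write $D_\rho=\rho D$ and assume $D_{1/2}\Subset D$. The cloaked region and the conducting layer are
\[
K=D_{1/2},\qquad L=D\setminus\overline K .
\]
Let $F$ be an orientation-preserving bi-Lipschitz map of $\R^3$ with $F(x)=x$ outside $\Omega$ and $F(x)=x/\rho$ in $D_\rho$. Put $F_*\Id=(DF\,DF^T/\det DF)\circ F^{-1}$. Following \cite{BLZ}, we take
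\begin{equation}\label{medium}
(\varepsilon,\mu,\sigma)=
\begin{cases}
(F_*\Id,\ F_*\Id,\ 0)&\text{in }\R^3\setminus\overline D,\\
(\rho^{1-r}\alpha,\ \rho^{1-t}\gamma,\ \rho^{1-s}\beta)&\text{in }L,\\
(\varepsilon_a,\ \mu_a,\ \sigma_a)&\text{in }K.
\end{cases}
\end{equation}
The \emph{content} $(\varepsilon_a,\mu_a,\sigma_a)$ is any regular medium. The current $J$ vanishes outside $D$. As in \cite{BLZ}, we assume for a fixed $c_0>0$ that
\begin{equation}\label{cur}
\sigma_a\ge c_0\Id\quad\text{a.e. on }\{x\in K: J(x)\neq0\}.
\end{equation}

Fix $M>1$ and $\theta\in[0,1]$. We call the layer \emph{admissible} if $\alpha,\beta,\gamma$ are measurable real symmetric matrices with eigenvalues in $[M^{-1},M]$ and, when $\theta>0$,
\[
|\alpha(x)-\alpha(x')|+|\gamma(x)-\gamma(x')|\le M|x-x'|^\theta\qquad(x,x'\in L).
\]
Thus $\theta=0$ means that no regularity is assumed. The tensors and the content may depend on $\rho$. With $x_+=\max(x,0)$, define
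\begin{gather}
p=\max(r,s),\quad \lambda=\tfrac12(p+t-2)_+,\quad \tau=s+t-2-\lambda,\quad
\delta=\max\{(1-\theta)\lambda,\tau\},\notag\\
\zeta=s+1-\delta+2\min\{1+(\lambda-p)_+,\ (t-\lambda)_+\}.\label{zeta}
\end{gather}
Note that $0\le\delta\le\lambda$. When $\lambda>0$, the wavelength in the layer is of order $\rho^\lambda$. When $\tau>0$, the skin depth is of order $\rho^\tau$.

\begin{thm}\label{upper}
Let $r,s,t\in\R$. There are $C,c,\rho_0>0$ such that for $\rho<\rho_0$, every admissible layer, every content, every incident field and every current satisfying \eqref{cur},
\begin{equation}\label{main}
\begin{split}
\|A\|_{L^\infty(\Sp)}\le C\Big(&\rho^{\min(\zeta_+,3)}\|E^i\|_{L^2(\Omega)}
+\rho^{\zeta_+/2}\exp(-c\rho^{-\tau})\|J\|_{L^2(K)}\\
&+\rho^{(\zeta_++s-1)/2}\|J\|_{L^2(L)}\Big).
\end{split}
\end{equation}
If $\zeta\ge0$, the constants depend only on $D,\Omega,\omega,M,\theta,c_0$. If $\zeta<0$, they may also depend on $r,s,t$.
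\end{thm}

The exponential factor is comparable to $1$ unless $\tau>0$. To state optimality, let $\cV_0,\cV_1,\cV_2$ be the suprema of $\|A\|_{L^\infty(\Sp)}$ over admissible layers, contents, and the following data:
\begin{itemize}
\item for $\cV_0$: $J=0$ and $\|E^i\|_{L^2(\Omega)}\le1$;
\item for $\cV_1$: $E^i=0$, $J=0$ in $L$, $\|J\|_{L^2(K)}\le1$, and \eqref{cur} holds;
\item for $\cV_2$: $E^i=0$, $J=0$ in $K$, and $\|J\|_{L^2(L)}\le1$.
\end{itemize}

\begin{thm}\label{lower}
Let $r,s,t\in\R$ and $\theta\in[0,1]$. The following hold for all small $\rho$, with constants independent of $\rho$, the layer and the content.

\emph{(i)} If $\zeta>3$ and $J=0$, then for every admissible layer and every content, some plane wave of unit amplitude gives $\|A\|_{L^\infty(\Sp)}\ge c\rho^3$.

\emph{(ii)} If $D$ is the unit ball, then
\[
\cV_0\asymp\rho^{\min(\zeta_+,3)},\qquad
\cV_2\asymp\rho^{(\zeta_++s-1)/2},\qquad
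\begin{cases}
\cV_1\asymp\rho^{\zeta_+/2}&\text{if }\tau\le0,\\
\log(1/\cV_1)\asymp\rho^{-\tau}&\text{if }\tau>0.
\end{cases}
\]
\end{thm}

\begin{rem}
The cloaks \eqref{medium} therefore hide arbitrary passive contents, for all shapes and all admissible layers, if and only if $\zeta>0$. They do so at the rate $\rho^3$ if and only if $\zeta\ge3$. This includes every layer with $s\ge r$ and $s+t\ge2$.
\end{rem}

\begin{rem}
In our notation, \cite[Theorem 2.1]{BLZ} has the three exponents $\min(\zeta_1,3)$, $\zeta_1/2$ and $\zeta_2$, where $\zeta_1=s+1-4\lambda$ and $\zeta_2=s-2\lambda$, and it requires $\zeta_1>0$. By \eqref{zeta}, we have $\zeta\ge\zeta_1$ and $(\zeta+s-1)/2\ge\zeta_2$. Both inequalities are strict unless $\lambda=0$ and $t\le0$. The table lists the exponents of the three terms for some layers.
\begin{center}
\begin{tabular}{lll}
\toprule
$(r,s,t)$&\cite{BLZ}&optimal\\
\midrule
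$(1,1,1)$, a fixed layer&$2,\ 1,\ 1$&$3,\ 2,\ 2$\\
$(0,2,0)$, the layer of \cite{BL,LZ}&$3,\ 3/2,\ 2$&$3,\ 3/2,\ 2$\\
$(0,6,0)$&not covered&$3$, exponential, $5$\\
$(0,-1,1)$&not covered&$2,\ 1,\ 0$\\
$(4,0,0)$&not covered&$\theta,\ \theta/2,\ (\theta-1)/2$\\
\bottomrule
\end{tabular}
\end{center}
By the first row, a fixed layer gives the rates of \cite{NT} uniformly in the content. By the last row, roughness of the layer can by itself destroy the cloaking effect.
\end{rem}

\begin{rem}
The layers used in Theorem~\ref{lower}(ii) have $\beta=\gamma=\Id$ and scalar $\alpha$. If $\theta=1$, $\lambda=0$ or $s\ge r$, then also $\alpha=\Id$. In the other cases $\alpha$ may be a radial grating that depends on $\rho$. Apart from (i), we do not claim lower bounds for each individual shape or layer.
\end{rem}

\section{Proofs of the main results}

\subsection{Function spaces and notation}

Throughout, $\rho$ is small and $k=\omega\rho$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants of the kind allowed in the theorem being proved. We set
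\[
\begin{gathered}
a=\rho^{1-p},\quad b=\rho^{1-s},\quad m=\rho^{1-t},\quad
\Lambda=\rho^{-\lambda}=\max(1,\sqrt{am}),\quad \ell=\rho^\delta,\\
y=\Lambda/m,\qquad y_1=a/\Lambda,\qquad n=\min(\rho,y_1)+\min(1,\rho y).
\end{gathered}
\]
Then $y_1=y$ if $\lambda>0$, and in all cases
\begin{equation}\label{scales}
b\le a\le\Lambda y=my^2,\quad \frac by=\rho^{-\tau},\quad
\frac1\ell=\max\Big(\Lambda^{1-\theta},\frac by\Big),\quad
\frac{\rho^2n^2}{b\ell}\asymp\rho^\zeta .
\end{equation}

We write $\|\cdot\|_{\mathcal O}$ for the $L^2$ norm on a set $\mathcal O$, and $|\cdot|_j$ for the norm of $H^j(\Gamma)$. The outward normal is $\nu$. For a field $U$, $U_\Gamma$ is its tangential trace and $U_\nu$ is its normal trace from outside $D$. Boundary integrals are read as dualities when necessary. Fix a smooth collar $L'=\{x\in D:\dist(x,\Gamma)<d_0\}$ at positive distance from $K$. We use $\Div(\nu\wedge U)=-\nu\cdot\curl U$ and the trace theorems \cite{Monk}, in particular
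\begin{equation}\label{std}
|\nu\wedge U|_{-1/2}\lesssim\|U\|_{L'}+\|\curl U\|_{L'},\qquad
|\Div(\nu\wedge U)|_{-1/2}\lesssim\|\curl U\|_{L'} .
\end{equation}

Let $S_k$ be the single-layer potential on $\Gamma$, with kernel $e^{ik|x-x'|}/(4\pi|x-x'|)$, and fix a ball $B\supset\overline D$. The maps $S_k:H^{-1/2}(\Gamma)\to H^1(B)$ are uniformly bounded. The kernel of $S_k-S_0$ has Lipschitz norm $O(k)$, and $\Delta(S_k-S_0)=-k^2S_k$. Hence, by interior regularity,
\begin{equation}\label{Sk}
\|S_k-S_0\|_{H^{-1/2}(\Gamma)\to H^3(B)}\lesssim k .
\end{equation}

For pairs $\bE=(E,H)$ and $\bU=(U,V)$ put
\[
\cB(\bE,\bU)=\int_\Gamma(\nu\wedge E)\cdot V+(\nu\wedge H)\cdot U .
\]
For free-space solutions with the same wave number, this vanishes if both are entire or both are radiating outside $D$. Finally, fix a ball $B_0\subset\Omega$ centered at the origin, of volume at most one. An incident field $\bU^i$ is \emph{normalized} if $\|U^i\|_{B_0}\le1$. Its derivatives near the origin are then bounded. We write $\bU^0(x)=\rho\,\bU^i(\rho x)$, and similarly $\bE^0$.

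\subsection{Proof of Theorem~\ref{upper}}

Pull back $\widetilde E$ and $\widetilde H$, as one-forms, by $x\mapsto F(\rho x)$, and call the result $\bE=(E,H)$. This map is the identity in $D$, so $\bE$ solves \eqref{max} there. By the invariance of Maxwell's equations under changes of variables \cite{LZ},
\[
\curl E=ikH,\qquad\curl H=-ikE\qquad\text{outside }\overline D .
\]
The field $\bE-\bE^0$ is radiating, with the same amplitude $A$. Outside $\overline D$ the Stratton--Chu formula \cite{CK2} reads
\begin{equation}\label{SC}
E=E^0+\curl S_k(\nu\wedge E)-\nabla S_kE_\nu+ikS_k(\nu\wedge H).
\end{equation}
The formula for $H$ follows from the duality $(E,H)\mapsto(H,-E)$.

We allow any current $J=\sigma^{1/2}g$ with $g\in L^2(D)^3$, and let $\|J\|_*$ be the least value of $\|g\|_D$. Put
\[
I=\|E^i\|_{B_0},\qquad P(\mathcal O)=\int_{\mathcal O}\sigma E\cdot\overline E,\qquad
\cE^2=P(L)+\|J\|_*^2+\rho^3I^2 .
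\]
By Poynting's identity and Rellich's lemma, a solution with zero data has $\sigma E=0$ and vanishes outside $\overline K$. The Fredholm alternative therefore gives a solution for all the data considered here, and $A$ is uniquely determined.

\begin{lem}\label{ident}
\emph{(a)} If $U^i(x)=qe^{-i\omega\hat z\cdot x}$ with $\hat z\in\Sp$ and $q\perp\hat z$, then $q\cdot A(\hat z)=\frac{i\omega}{4\pi}\cB(\bE,\bU^0)$.

\emph{(b)} If $I=0$, then $\|A\|_{\Sp}^2+P(D)\le\|J\|_*^2$. Moreover, $\cB(\bE,\bU^0)=\int_DJ\cdot E'$ for any incident field $\bU^i$, where $\bE'$ is a solution with incident field $\bU^i$ and no current.

\emph{(c)} If $J=0$, then $\|A\|_{\Sp}^2+P(D)=\Re\,\cB(\bE,\bU^0)$, where $\bU^i=(\overline{E^i},-\overline{H^i})$.
\end{lem}

\begin{proof}
Part (a) is the far-field form of \eqref{SC}. Poynting's identity is
\[
\Re\int_\Gamma(\nu\wedge E)\cdot\overline H=-P(D)-\Re\int_DE\cdot\overline J .
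\]
The flux on the left equals $\|A\|_{\Sp}^2$ for $\bE-\bE^0$, and it is zero for $\bE^0$. This gives (c) and the inequality in (b). Since the tensors are symmetric, $\nabla\cdot(E\wedge H'-E'\wedge H)=J\cdot E'$. When $I=0$, both $\bE$ and $\bE'-\bU^0$ are radiating, and the identity in (b) follows.
\end{proof}

The next three lemmas use the equations only outside $\overline K$. The dissipation controls $E$ in the layer, and our first task is to control $H$. Since $\Gamma$ has genus zero, we have the Hodge decompositions
\[
E_\Gamma=\nabla_\Gamma u+\nu\wedge\nabla_\Gamma u_1,\qquad
H_\Gamma=\nabla_\Gamma w+\nu\wedge\nabla_\Gamma w_1,
\]
with $u,w\in H^{1/2}(\Gamma)$ and $u_1,w_1\in H^{3/2}(\Gamma)$ of mean zero. Here $\Delta_\Gamma u_1=ikH_\nu$ and $\Delta_\Gamma w_1=-ikE_\nu$.

\begin{lem}\label{react}
We have
$\displaystyle\Im\int_\Gamma(\nu\wedge E)\cdot\overline H\le
2\Big|\int_\Gamma E_\Gamma\cdot\nabla_\Gamma\overline{w_1}\Big|+C\rho^3I^2 $.
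\end{lem}

\begin{proof}
Let $Q_E=-\Re\int_\Gamma u\overline{E_\nu}$ and $Q_H=-\Re\int_\Gamma w\overline{H_\nu}$. Integration by parts on $\Gamma$ gives
\[
\Im\int_\Gamma(\nu\wedge E)\cdot\overline H=k(Q_E-Q_H),\qquad
kQ_E=\Im\int_\Gamma E_\Gamma\cdot\nabla_\Gamma\overline{w_1}.
\]
So it suffices to prove $Q_E+Q_H\ge-C\rho^2I^2$.

Put $\mathcal N=|u|_{1/2}+|w|_{1/2}+|E_\nu|_{-1/2}+|H_\nu|_{-1/2}$ and $\epsilon=\rho(\mathcal N+I)$. Then $|u_1|_{3/2}+|w_1|_{3/2}\lesssim\epsilon$. The field $\curl S_0(\nu\wedge\nabla_\Gamma u)$ is the gradient of the double-layer potential of $u$. Hence \eqref{Sk} and \eqref{SC} give $E=\nabla\varphi+Z$ outside $\overline D$, where $\varphi$ is harmonic, $\varphi$ vanishes at infinity, and $\|Z\|_{B\setminus D}\lesssim\epsilon$.

We also have $\nabla\cdot Z=0$, and $\|\curl Z\|_{B\setminus D}=k\|H\|_{B\setminus D}\lesssim\epsilon$ by the dual of \eqref{SC}. So both traces of $Z$ are $O(\epsilon)$ in $H^{-1/2}(\Gamma)$. It follows that, for some constant $c'$,
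\[
|u-\varphi-c'|_{1/2}+|E_\nu-\partial_\nu\varphi|_{-1/2}\lesssim\epsilon .
\]
Now $\int_\Gamma E_\nu=0$, and
$-\int_\Gamma\varphi\,\partial_\nu\overline\varphi=\|\nabla\varphi\|^2_{\R^3\setminus D}\gtrsim|\varphi|_{1/2}^2+|\partial_\nu\varphi|_{-1/2}^2$.
Therefore $Q_E\ge c(|u|_{1/2}^2+|E_\nu|_{-1/2}^2)-C\epsilon^2$. Adding the dual inequality gives $Q_E+Q_H\ge c\mathcal N^2-C\epsilon^2\ge-C\rho^2I^2$ for small $\rho$.
\end{proof}

\begin{lem}\label{mag}
We have $\|E\|_L+b^{-1}\|J\|_L+y^{-1}\|H\|_{L'}\lesssim b^{-1/2}\cE$.
\end{lem}

\begin{proof}
Clearly $X:=\|E\|_L+b^{-1}\|J\|_L\lesssim b^{-1/2}\cE$, and $\|\curl H\|_L\lesssim aX$. Fix a cutoff $\chi$ equal to $1$ on $L'$ and to $0$ near $\overline K$, and put $Y=\|\chi H\|_L$. Integrating $\nabla\cdot(\chi^2E\wedge\overline H)$ over $L$ and using Lemma~\ref{react}, we get
\begin{equation}\label{cacc}
mY^2\lesssim aX^2+XY+\Big|\int_\Gamma E_\Gamma\cdot\nabla_\Gamma\overline{w_1}\Big|+\rho^3I^2 .
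\end{equation}
Every $U\in H(\curl;L')$ can be written as $U=\nabla f_U+Z_U$ with
\[
|f_U|_{1/2}\lesssim\|U\|_{L'},\qquad
|Z_U|_0^2\lesssim\|U\|_{L'}\big(\|U\|_{L'}+\|\curl U\|_{L'}\big).
\]
To see this, extend $U$ by reflection and cutoff, which is bounded both in $L^2$ and in $H(\curl)$. Then take the Helmholtz decomposition in $\R^3$, and apply $|Z|_0^2\lesssim\|Z\|_{L^2}\|Z\|_{H^1}$ to the solenoidal part.

Orthogonality of the Hodge decomposition gives $|\nabla_\Gamma w_1|_0\le|Z_H|_0$, and \eqref{std} gives $|\Delta_\Gamma w_1|_{-1/2}\lesssim aX$. So the integral in \eqref{cacc} is bounded by
\[
|f_E|_{1/2}|\Delta_\Gamma w_1|_{-1/2}+|Z_E|_0|Z_H|_0
\lesssim aX^2+\big[X(X+mY)\,Y(Y+aX)\big]^{1/2}.
\]
We may assume $Y\ge yX$. Then \eqref{scales} gives $X+mY\le2mY$ and $Y+aX\le2myY$, and \eqref{cacc} becomes
\[
mY^2\lesssim m(yX)^{1/2}Y^{3/2}+\rho^3I^2 .
\]
By Young's inequality and $my^2\ge b$, we obtain $Y^2/y^2\lesssim X^2+\rho^3I^2/b$.
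\end{proof}

\begin{lem}\label{trace}
We have
\[
|\nu\wedge E|_{-3/2}+y^{-1}|\nu\wedge H|_{-3/2}+y_1^{-1}|\Div(\nu\wedge H)|_{-5/2}\lesssim(b\ell)^{-1/2}\cE .
\]
\end{lem}

\begin{proof}
If $\lambda=0$, then $\ell=1$, $y=1/m$ and $y_1=a\le y$. The claim then follows from \eqref{std} and Lemma~\ref{mag}.

Let $\lambda>0$. Since $y_1=y$, it suffices to bound the first two terms. Put $R=b^{-1/2}\cE$, $v=(E,H/y)$ and $G=\operatorname{diag}(\alpha,\gamma)$. Define real symmetric $6\times6$ matrices $\mathsf A_j$ by $\sum_j\mathsf A_j\partial_j(v_1,v_2)=(-\curl v_2,\curl v_1)$. In $L'$ we have
\begin{equation}\label{sys}
\sum_j\mathsf A_j\partial_jv-i\omega\Lambda Gv=f,\qquad\|v\|\lesssim R,\quad\|f\|\lesssim R/\ell .
\end{equation}
Indeed, the conductivity and the current contribute $O(bR/y)$ to $f$. The only other contribution is a multiple of $(\Lambda-\rho^{1-r}/y)\alpha E$. It vanishes if $r\ge s$, and if $r<s$ then $\Lambda=1/\ell$.

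Localize with a fixed partition of unity and flatten $\Gamma$, transforming the fields as one-forms. This gives \eqref{sys} in $\{x_3>0\}$, with $v$ of bounded support. The new $G$ extends to $\R^3$ as a bounded, symmetric, uniformly positive matrix with bounded $\theta$-H\"older seminorm. Mollifying $G$ at the scale $1/\Lambda$ changes it by $O(\Lambda^{-\theta})$, and this error can be put into $f$. So we may assume $|\nabla G|\lesssim\Lambda^{1-\theta}\le1/\ell$.

Let $D'=(D_1,D_2)=-i(\partial_1,\partial_2)$ and $\Pi=\psi(D'/(c\Lambda))$, where $\psi$ is smooth, supported in the unit disk and equal to $1$ near $0$. The convolution kernel of $\Pi$ has first absolute moment $O(1/\Lambda)$, so $\|[\Pi,G]\|\lesssim(\Lambda\ell)^{-1}$. Thus $z=\Pi v$ satisfies
\[
\mathsf A_3\partial_3z-i\omega\Lambda Tz=g,\qquad \|g\|\lesssim R/\ell,\qquad
T=G-\frac{\mathsf A_1D_1+\mathsf A_2D_2}{\omega\Lambda}\mathbf 1_{\{|D'|\le c\Lambda\}} .
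\]
For small fixed $c$, the operator $T(x_3)$ is bounded, self-adjoint and uniformly positive on $L^2(\R^2)^6$. Also $\|\partial_3T\|\lesssim1/\ell$.

Split $z$ into its four tangential components $z_1$ and its two normal components $z_2$. Then $\mathsf A_3=\operatorname{diag}(\mathsf A,0)$, with $\mathsf A$ symmetric and invertible. Eliminating $z_2$ gives
\[
\mathsf A\partial_3z_1-i\omega\Lambda Qz_1=\tilde g,\qquad
Q=T_{11}-T_{12}T_{22}^{-1}T_{21},\quad\tilde g=g_1-T_{12}T_{22}^{-1}g_2 .
\]
The operator $Q$ has the same properties as $T$. Since $\langle\mathsf A^{-1}Qz_1,Qz_1\rangle$ is real,
\[
\partial_3\langle Qz_1,z_1\rangle=\langle(\partial_3Q)z_1,z_1\rangle+2\Re\langle\mathsf A^{-1}\tilde g,Qz_1\rangle .
\]
Integration over $x_3>0$ gives $\|z_1(\cdot,0)\|_{\R^2}^2\lesssim R^2/\ell$. Finally, the tangential trace of $v$ is $O(\Lambda R)$ in $H^{-1/2}$ by \eqref{std}. Its image under $1-\Pi$ is therefore $O(R)$ in $H^{-3/2}$.
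\end{proof}

We now test these traces against the fields of ideal obstacles.

\begin{lem}\label{test}
For every normalized $\bU^i$ there is a solution $\bU$ outside $\overline D$, with $\bU-\bU^0$ radiating, such that
\[
|\cB(\bE,\bU)|\lesssim\rho^{\zeta/2}\cE,\qquad|\cB(\bE^0,\bU)|\lesssim\rho^3I .
\]
Consequently,
\begin{equation}\label{key}
\cB(\bE,\bU^0)=\cB(\bE,\bU)-\cB(\bE^0,\bU)=O(\rho^{\zeta/2}\cE+\rho^3I).
\end{equation}
\end{lem}

\begin{proof}
We construct three candidates. The first is the total field of the perfect conductor $D$, so that $\nu\wedge U=0$. By the dual of \eqref{SC}, $\mathbf j=\nu\wedge V$ solves $(\frac12-M_k)\mathbf j=\nu\wedge V^0$, where $M_k$ is the direct value of $\nu\wedge\curl S_k$ on $\Gamma$. The operator $M_0$ has order $-1$ on tangential fields, and $\frac12-M_0$ is injective when $\Gamma$ is connected and of genus zero \cite[Chapter 5]{CK1}. It is thus invertible on tangential $H^{3/2}$ fields. On that space $M_k-M_0=O(k)$, by \eqref{Sk}.

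For $h\in\mathbb C^3$, let $\psi_h$ be harmonic outside $\overline D$, with $\partial_\nu\psi_h=0$ and $\psi_h-h\cdot x\to0$ at infinity. The static form of \eqref{SC} gives $(\frac12-M_0)(\nu\wedge\nabla\psi_h)=\nu\wedge h$. Hence
\begin{equation}\label{pec}
U_\Gamma=0,\qquad V_\Gamma=\rho\nabla_\Gamma\psi_{V^i(0)}+O(\rho^2)\quad\text{in }H^{3/2}(\Gamma).
\end{equation}
The second candidate is the total field of the perfect magnetic conductor. By duality it satisfies $V_\Gamma=0$ and $U_\Gamma=\rho\nabla_\Gamma\psi_{U^i(0)}+O(\rho^2)$.

For the third, split $U^i$ into its even and odd parts under $x\mapsto-x$. The even part has zero magnetic field at the origin, and the odd part has zero electric field there. Apply the first construction to the even part, apply the second to the odd part, and add. Both $U_\Gamma$ and $V_\Gamma$ are then $O(\rho^2)$ in $H^{3/2}(\Gamma)$.

By Lemma~\ref{trace}, $|\cB(\bE,\bU)|$ is bounded in the three cases by $C\rho(b\ell)^{-1/2}\cE$ times
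\[
1,\qquad y_1+\rho y,\qquad\rho+\rho y .
\]
The least of these is at most $n$. We choose the corresponding candidate, and \eqref{scales} gives the first estimate. The second holds for all three candidates, because $\bE^0=\rho\bE^i(0)+O(\rho^2I)$ on $\Gamma$ and $\int_\Gamma\nu\wedge\nabla_\Gamma\psi_h=0$. The identity in \eqref{key} follows from $\cB(\bE-\bE^0,\bU-\bU^0)=\cB(\bE^0,\bU^0)=0$.
\end{proof}

When $\zeta<0$ we use the following bound instead.

\begin{lem}\label{crude}
For normalized $\bU^i$ we have $|\cB(\bE,\bU^0)|\le C(\|A\|_{\Sp}+\cE)$, where $C$ may depend on $r,s,t$.
\end{lem}

\begin{proof}
By Lemma~\ref{trace}, there is an integer $j=j(r,s,t)\ge1$ with $|\nu\wedge E|_{-3/2}+|\nu\wedge H|_{-3/2}\lesssim\rho^{-j}\cE$. Expand $U^i$ in regular vector spherical waves, which are orthogonal in $L^2(B_0)$. The terms of degree at most $j$ form a superposition of plane waves whose density has $L^2(\Sp)$ norm at most $C_j$. By Lemma~\ref{ident}(a), they contribute $O(\|A\|_{\Sp})$. The remainder is normalized, and both of its fields are $O(|x|^j)$ at the origin. After rescaling it is $O(\rho^{j+1})$ in $C^2(\Gamma)$, so it contributes $O(\cE)$.
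\end{proof}

\begin{lem}\label{skin}
If $J=0$, then $P(K)\lesssim\exp(-2c\rho^{-\tau})P(D)$.
\end{lem}

\begin{proof}
We may assume $\tau>0$. Let $P_z$ be the power dissipated in the part of $D$ at depth $\dist(x,\Gamma)>z$. For $h\ge1/\Lambda$ and $z+3h\le d_0$, let $\Sigma$ and $\Sigma'$ be the shells of depths $(z,z+3h)$ and $(z+h,z+2h)$. Take a cutoff $\chi$ supported in $\Sigma$, equal to $1$ on $\Sigma'$, with $|\nabla\chi|\lesssim1/h$. As in \eqref{cacc},
\[
m\|\chi H\|_\Sigma^2\lesssim a\|E\|_\Sigma^2+h^{-1}\|E\|_\Sigma\|\chi H\|_\Sigma ,
\]
so $\|H\|_{\Sigma'}\lesssim y\|E\|_\Sigma$. Next use Poynting's identity with a cutoff that rises from $0$ to $1$ across $\Sigma'$. It gives
\[
P_{z+3h}\lesssim h^{-1}\|E\|_{\Sigma'}\|H\|_{\Sigma'}\lesssim\frac y{bh}P_z=\frac{\rho^\tau}hP_z .
\]
Take $h=C\rho^\tau$ with $C$ large, which is allowed because $\tau\le\lambda$. Then $P_{z+3h}\le P_z/2$, and we iterate this $\lfloor d_0/(3h)\rfloor$ times.
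\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By linearity we may treat $I=0$ and $J=0$ separately.

Let $I=0$. Lemma~\ref{ident}(b) gives $\|A\|_{\Sp}+\cE\lesssim\|J\|_*$. Let $\bE'$ be a current-free solution with normalized incident field $\bU^i$, and let $P'$ be its dissipation. By \eqref{key} if $\zeta\ge0$, and by Lemma~\ref{crude} if $\zeta<0$,
\[
\Big|\int_DJ\cdot E'\Big|=|\cB(\bE,\bU^0)|\lesssim\rho^{\zeta_+/2}\|J\|_* .
\]
This holds for every $J$. The choice $J=\sigma\overline{E'}$ yields
\begin{equation}\label{abs}
P'(D)\lesssim\rho^{\zeta_+}.
\end{equation}
Now let $J$ satisfy \eqref{cur}, and let $\bU^i$ be the plane wave of Lemma~\ref{ident}(a) with $|q|=1$. Then
\begin{equation}\label{rec}
|q\cdot A(\hat z)|=\frac\omega{4\pi}\Big|\int_DJ\cdot E'\Big|
\lesssim P'(K)^{1/2}\|J\|_K+b^{-1/2}P'(L)^{1/2}\|J\|_L .
\end{equation}
With \eqref{abs} and Lemma~\ref{skin}, this gives the last two terms of \eqref{main}.

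Let $J=0$ and $I=1$. By \eqref{abs}, $\cE^2\lesssim\rho^{\zeta_+}+\rho^3$. If $\zeta\ge0$, then \eqref{key} and Lemma~\ref{ident}(a) give $\|A\|_{L^\infty}\lesssim\rho^\zeta+\rho^3$. If $\zeta<0$, then Lemmas~\ref{ident}(c) and \ref{crude} give $\|A\|_{\Sp}^2\lesssim\|A\|_{\Sp}+1$, so $\|A\|_{\Sp}\lesssim1$. Applying Lemma~\ref{crude} to plane waves then gives $\|A\|_{L^\infty}\lesssim1$.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

In the next two lemmas, $D$ is the unit ball, $\beta=\gamma=\Id$, and $\alpha$ is an admissible scalar function of $\xi=|x|$. Let $Y_j$ be the Legendre polynomial of degree $j\ge1$ in $\hat x_3$. Put $\Psi_j=\nabla_{\Sp}Y_j$ and $\Phi_j=\hat x\wedge\Psi_j$.

For a tangential field $\phi$ on $\partial K$, let $\bE_\phi$ be the current-free radiating solution outside $\overline K$ whose tangential electric field is $\phi$. This problem is uniquely solvable because the layer is conducting. Let $A_\phi$ be the amplitude of $\bE_\phi$. Its radiated and absorbed powers are
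\[
P_r=\|A_\phi\|_{\Sp}^2,\qquad P_a=b\|E_\phi\|_L^2 .
\]

\begin{lem}\label{port}
Let $\phi=c_1\Phi_j+c_2\Psi_l\ne0$ with $c_1,c_2\in\R$. Then
\[
\cV_1^2\gtrsim\frac{P_r}{P_r+P_a},\qquad b\,\cV_2^2\gtrsim\frac{P_rP_a}{(P_r+P_a)^2},
\]
with constants that depend only on $c_0$.
\end{lem}

\begin{proof}
Here $\rho$ is fixed.

\emph{Step 1: a resonator with a single mode.} We find a regular medium $(\varepsilon_*,\mu_*,\sigma_*)$ in $K$ for which the symmetric bilinear form
\[
\fa_0(E,U)=\int_K\mu_*^{-1}\curl E\cdot\curl U-(64\varepsilon_*+i\sigma_*)E\cdot U
\]
on $H(\curl;K)$ has kernel $\mathbb CE_*$, where $E_*$ is real and has tangential trace $\phi$.

Start with $\sigma_*=0$. Let $\varepsilon_*,\mu_*$ have tangential eigenvalue $1$ and constant radial eigenvalues $\varepsilon',\mu'$. By separation of variables, the kernel is spanned by the fields
\begin{equation}\label{modes}
\xi^{-1}f\,\hat x\wedge\nabla_{\Sp}Y,\qquad
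\xi^{-1}g'\,\nabla_{\Sp}\widetilde Y+\varkappa\,\xi^{-2}g\,\widetilde Y\hat x .
\end{equation}
Here $Y,\widetilde Y$ are spherical harmonics of some degree $q\ge1$. The functions $f,g\in H^1(0,\frac12)$ vanish at $0$ and are eigenfunctions of $-\partial_\xi^2+\varkappa\xi^{-2}$ with eigenvalue $64$. For $f$ we have $\varkappa=q(q+1)/\mu'$ and $f'(\frac12)=0$. For $g$ we have $\varkappa=q(q+1)/\varepsilon'$ and $g(\frac12)=0$.

The eigenvalues are continuous, strictly increasing and unbounded in $\varkappa\ge0$. At $\varkappa=0$ the first two are $\pi^2,9\pi^2$ for $f$, and $4\pi^2,16\pi^2$ for $g$. Since $4\pi^2<64<9\pi^2$, in each case exactly one $\varkappa>0$ makes $64$ an eigenvalue, and it is then the lowest one. We can thus choose $\mu',\varepsilon'$ so that the kernel consists exactly of the sums of fields \eqref{modes} with $\deg Y=j$ and $\deg\widetilde Y=l$. As $f(\frac12)\neq0$ and $g'(\frac12)\ne0$, suitable real multiples of $Y_j$ and $Y_l$ give an element $E_*$ with trace $\phi$.

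Now let $\sigma_*(x)$ be the orthogonal projection onto $E_*(x)^\perp$. Taking the imaginary part of $\fa_0(E,\overline E)$ shows that the new kernel consists of those elements of the old kernel that equal $\varphi E_*$ for a scalar function $\varphi$. We check that $\varphi$ is constant.

If $c_2=0$, the radial component gives $\widetilde Y=0$. Then $\nabla_{\Sp}Y$ is parallel to $\Psi_j$, so $Y$ is zonal and hence a multiple of $Y_j$. If $c_2\ne0$, the radial component shows that $\varphi$ is a fixed nonzero multiple of $\widetilde Y/Y_l$, so it does not depend on $\xi$. The functions $f$ and $g'$ are linearly independent, since only $g'$ changes sign. The tangential components therefore give $\nabla_{\Sp}\widetilde Y=(\widetilde Y/Y_l)\nabla_{\Sp}Y_l$. So $\widetilde Y/Y_l$ is locally constant, and it is constant by analyticity.

We may also assume $c_0\|E_*\|_K^2>P_r+P_a$. Indeed, take a small cube in $K$ on which a component of $E_*$, say the first, is bounded away from zero. Pull back the field and the medium by a diffeomorphism $(h(x),x_2,x_3)$ that is the identity outside the cube and has $\|\partial_1h\|_{L^2}$ large. This makes $\|E_*\|_K$ large and preserves the other properties. Choose a concentric ball $O\subset K$ with $c_0\|E_*\|_O^2=P_r+P_a$.

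\emph{Step 2: matching.} For $\varsigma\in\R$ and large $N$, define a regular content by
\[
\mu_a=\mu_*/N,\qquad\omega^2\varepsilon_a=64N\varepsilon_*+\varsigma\mathbf 1_O\Id,\qquad
\sigma_a=N\sigma_*/\omega+c_0\mathbf 1_O\Id .
\]
Let $\bE_J$, with amplitude $A_J$, be the radiating field outside $\overline K$ generated by $J|_L$ with $\nu\wedge E_J=0$ on $\partial K$. Let $\mathcal Y$ be the map $\phi'\mapsto\nu\wedge H_{\phi'}|_{\partial K}$, applied to tangential traces. For $E^i=0$, the scattering problem is equivalent to $N\fa_0(E,U)+\fa_1(E,U)=\mathfrak l(U)$ for all $U\in H(\curl;K)$, where
\begin{align*}
\fa_1(E,U)&=i\omega\int_{\partial K}\mathcal YE\cdot U-(\varsigma+i\omega c_0)\int_OE\cdot U,\\
\mathfrak l(U)&=i\omega\int_KJ\cdot U-i\omega\int_{\partial K}(\nu\wedge H_J)\cdot U .
\end{align*}
Since $\phi$ is real, Poynting's identity and reciprocity outside $\overline K$ give
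\[
\Im\,\fa_1(E_*,E_*)=-2\omega(P_r+P_a),\qquad
\mathfrak l(E_*)=i\omega\int_KJ\cdot E_*+i\omega\int_LJ\cdot E_\phi .
\]
The Maxwell form $\fa_0$ is Fredholm of index zero. Being symmetric, it is invertible on a closed complement of $\mathbb CE_*$. Write $E=c'E_*+E^\perp$ accordingly. Testing with the complement gives $E^\perp=O((1+|c'|)/N)$. Testing with $E_*$ then gives
\begin{equation}\label{lim}
A\longrightarrow A_J+\frac{\mathfrak l(E_*)}{\fa_1(E_*,E_*)}A_\phi\qquad(N\to\infty).
\end{equation}
Choose $\varsigma$ so that $\fa_1(E_*,E_*)=-2i\omega(P_r+P_a)$.

The current $J=c_0\mathbf 1_OE_*$ satisfies \eqref{cur} and has $\|J\|_K^2=c_0(P_r+P_a)$. For it, the limit in \eqref{lim} is $-A_\phi/2$. This proves the first bound.

The current $J=b\mathbf 1_L\overline{E_\phi}$ has $\|J\|_L^2=bP_a$. For it, the limit is $A_J-P_aA_\phi/(2(P_r+P_a))$. If instead we let $\varsigma\to\infty$ after taking the limit \eqref{lim}, we obtain $A_J$. One of these two amplitudes has $L^2$ norm at least $P_aP_r^{1/2}/(4(P_r+P_a))$. This proves the second bound.
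\end{proof}

Next we construct a dipole that loses little power in the layer. Consider fields $(E,H)$ whose parts tangent to the spheres $|x|=\xi$ are $\xi^{-1}(f\Phi_1,ig\Psi_1)$ (type TE) or $\xi^{-1}(f\Psi_1,-ig\Phi_1)$ (type TM). Write $\hat\varepsilon=\varepsilon+i\sigma/\omega$ in $L$, and put $\hat\varepsilon=\mu=\rho$ for $\xi>1$. Maxwell's equations become
\begin{equation}\label{ode}
\begin{aligned}
\text{TE:}\quad&f'=\omega\mu g,&& g'=\Big(\frac2{\omega\mu\xi^2}-\omega\hat\varepsilon\Big)f;\\
\text{TM:}\quad&f'=\Big(\omega\mu-\frac2{\omega\hat\varepsilon\xi^2}\Big)g,&&g'=-\omega\hat\varepsilon f .
\end{aligned}
\end{equation}
The radial component of $E$ is $0$ for TE and $-2gY_1/(\omega\hat\varepsilon\xi^2)$ for TM. Let $\mathsf h(z)=e^{iz}(z^{-1}-i)$. For $\xi\ge1$ take the radiating solutions $(f,g)=(\mathsf h,\mathsf h')(k\xi)$ and $(f,g)=(-\mathsf h',\mathsf h)(k\xi)$ respectively, and continue them into $L$. Both have $P_r\asymp1$ and $|\Im(\overline fg)(1)|=1$. By uniqueness, they are multiples of $\bE_{\Phi_1}$ and $\bE_{\Psi_1}$.

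Put $u=(f,g/y)$ for TE and $u=(f,g/y_1)$ for TM, as functions of the depth $z=1-\xi$. Then $|E|\lesssim|u|$ in $L$. The size of $u(0)$ is $\rho^{-1}+\rho^{-2}/y$ for TE and $\rho^{-2}+\rho^{-1}/y_1$ for TM. We select the type with the smaller value, so that
\begin{equation}\label{u0}
|u(0)|\asymp(\rho n)^{-1}.
\end{equation}

Let $d=\rho^{\tau_+}$ and $\kappa=\omega\Lambda$. Then \eqref{ode} takes the form
\begin{equation}\label{osc}
\frac{du}{dz}=\kappa\begin{pmatrix}0&-1\\ \alpha&0\end{pmatrix}u+\mathcal R(z)u,\qquad|\mathcal R|\lesssim1/d .
\end{equation}
Indeed, if $\lambda=0$ or $s\ge r$, then $1/d=\Lambda$ and all coefficients are $O(\Lambda)$. Otherwise $y_1=y$ and $\rho^{1-r}=\Lambda y$, so that $|\mathcal R|\lesssim b/y+1/\Lambda$. If $\alpha=1$, the leading matrix is skew-symmetric, and hence
\begin{equation}\label{grow}
|u(z)|\le e^{Cz/d}|u(0)| .
\end{equation}

\begin{lem}\label{dipole}
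There is an admissible $\alpha$ for which $b\int_0^{d/2}|u|^2\,dz\lesssim\rho^{-\zeta_+}$.
\end{lem}

\begin{proof}
Let $\ell_*=\ell\rho^{\min(\zeta,0)}\ge\ell$. By \eqref{scales} and \eqref{u0}, $b\ell_*|u(0)|^2\asymp\rho^{-\zeta_+}$. So we need to show
\begin{equation}\label{goal}
\int_0^{d/2}|u|^2\,dz\lesssim\ell_*|u(0)|^2 .
\end{equation}
If $\ell_*\ge d$, take $\alpha=1$ and use \eqref{grow}.

Suppose $\ell_*<d$. Then $\lambda>0$ and $1/\ell_*\le1/\ell=\Lambda^{1-\theta}$. Put $\eta=c/\ell_*$ with $c$ small, and $\vartheta=\kappa z+\vartheta_0$. Let $z_0$ be the first zero of $\cos\vartheta$ after $\eta^{-1}\log(d/\ell_*)$. Define
\[
\alpha=1-\frac{4\eta}\kappa\cos\vartheta\sin\vartheta-\frac{\eta^2}{\kappa^2}\cos^4\vartheta\quad(z\le z_0),
\qquad\alpha=1\quad(z\ge z_0).
\]
This function is continuous, with $|\alpha-1|\lesssim c\Lambda^{-\theta}$ and $|\alpha'|\lesssim c\Lambda^{1-\theta}$. It is therefore admissible for small $c$. Differentiation shows that \eqref{osc} with $\mathcal R=0$ has the real solution
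\[
W(z)=\exp\Big(-\eta\int_0^z\cos^2\vartheta\Big)
\Big(\cos\vartheta,\ \sin\vartheta+\frac\eta\kappa\cos^3\vartheta\Big)\qquad(z\le z_0).
\]
Its continuation has constant length for $z\ge z_0$. Hence
\begin{equation}\label{W}
|W(z)|^2\asymp\max(e^{-\eta z},\ell_*/d),\qquad\int_0^{d/2}|W|^2\,dz\lesssim\ell_* .
\end{equation}

Let $W^\perp$ be the rotation of $W$ by a right angle. Since the Wronskian is constant, there is a second solution $|W|^{-2}W^\perp+qW$ with $q(0)=0$. It satisfies $q'=2|W|^{-4}\,\mathsf SW\cdot W^\perp$, where $\mathsf S$ is the symmetric part of the coefficient matrix. As $|\mathsf S|\lesssim\eta\mathbf 1_{\{z<z_0\}}$, we get $|q|\lesssim|W|^{-2}$, so the second solution is $O(1/|W|)$. The propagator from $z'$ to $z\ge z'$ thus has norm $O(|W(z')|/|W(z)|)$.

The initial vector is nearly a multiple of a real vector, because
\[
\frac{|\Im(\overline{u_1}u_2)(0)|}{|u(0)|^2}=\frac1{y|u(0)|^2}\asymp\rho^{\zeta_+}\frac{b\ell_*}y\le\frac{\ell_*}d .
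\]
Indeed, after multiplication by a phase, its real and imaginary parts are orthogonal, the real part is the longer one, and the product of their lengths is $|\Im(\overline{u_1}u_2)(0)|$. As $\vartheta_0$ varies, $W(0)$ takes every real direction. We can therefore choose $\vartheta_0$ so that $u(0)=c'(W(0)+O(\ell_*/d))$, with $|c'|\asymp|u(0)|$.

For $v=u/c'-W$, Duhamel's formula gives
\[
|W(z)||v(z)|\lesssim\frac{\ell_*}d+\frac1d\int_0^z\big(|W|^2+|W||v|\big).
\]
By \eqref{W} and Gronwall's inequality, $|W||v|\lesssim\ell_*/d\lesssim|W|^2$ on $[0,d/2]$. So $|u|\lesssim|u(0)||W|$ there, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(i) Suppose that Lemma~\ref{test} selects the first or the third candidate. Take $E^i=U^i=(\cos\omega x_3,0,0)$, which is the mean of two unit plane waves. This field is even, so in both cases $\bU$ is the field of the perfect conductor.

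By \eqref{pec}, $\mathbf j=\nu\wedge V$ is $O(\rho^2)$ in $H^{3/2}(\Gamma)$. So $U_\nu=(ik)^{-1}\Div\mathbf j$ is $O(\rho)$ and has mean zero. The tangential trace of \eqref{SC} gives $S_0U_\nu=\rho x_1+\text{const}+O(\rho^2)$ in $H^{1/2}(\Gamma)$. Hence $|U_\nu|_{-1/2}\gtrsim\rho$, and the coercivity of $S_0$ on $H^{-1/2}(\Gamma)$ gives $|\int_\Gamma x_1U_\nu|\gtrsim\rho$. Therefore
\[
\cB(\bE^0,\bU)=-\int_\Gamma E^0\cdot\mathbf j=ik\rho\int_\Gamma x_1U_\nu+O(\rho^4)
\]
has modulus at least $c\rho^3$. If the second candidate is selected, the dual standing wave gives the same bound.

On the other hand, Lemma~\ref{test} and \eqref{abs} give $|\cB(\bE,\bU)|\lesssim\rho^{(\zeta+3)/2}=o(\rho^3)$. By \eqref{key}, $|\cB(\bE,\bU^0)|\gtrsim\rho^3$. Splitting both standing waves into plane waves and using Lemma~\ref{ident}(a) proves (i).

(ii) The upper bounds follow from Theorem~\ref{upper}. For the lower bounds, take the layer and the dipole $\bE$ of Lemma~\ref{dipole}.

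\emph{Currents, $\tau\le0$.} Here $d=1$, so $P_r\asymp1$ and $P_a\lesssim\rho^{-\zeta_+}$. Lemma~\ref{port} gives $\cV_1^2\gtrsim\rho^{\zeta_+}$. If $P_a\ge P_r$, it also gives
\begin{equation}\label{V2}
b\,\cV_2^2\gtrsim\rho^{\zeta_+}.
\end{equation}
If $P_a<P_r$, consider the mode of the other type and of degree $j$, with $\rho$ fixed. By Lemmas~\ref{ident}(a) and \ref{trace}, the $H^1(\Sp)$ norm of its amplitude is at most $C_\rho$ times the square root of its absorbed power. That amplitude is a vector spherical harmonic of degree $j$. So for large $j$ this mode absorbs more than it radiates. The two modes are orthogonal on every sphere, so their powers add. Some real combination $\phi$ of their traces therefore has $P_a=P_r$. For this $\phi$, Lemma~\ref{port} gives $b\cV_2^2\gtrsim1$, and \eqref{V2} holds again.

\emph{Currents, $\tau>0$.} Now $d=y/b\ge1/\Lambda$ and $y_1=y$. Let $\chi(z)$ be a smooth cutoff at the scale $d$, equal to $1$ for $z\le d/4$ and to $0$ for $z\ge d/2$. The pair
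\[
\chi E,\qquad\chi H+(i\omega m)^{-1}\nabla\chi\wedge E
\]
vanishes near $\overline K$ and equals $\bE$ outside $D$. For any content, it solves Maxwell's equations with the current
\[
J=\nabla\chi\wedge H+(i\omega m)^{-1}\curl(\nabla\chi\wedge E).
\]
By \eqref{osc}, $|J|\lesssim y|u|/d=b|u|$. Lemma~\ref{dipole} then gives $\|J\|_L^2\lesssim b\rho^{-\zeta_+}$. Since $P_r\asymp1$, this proves \eqref{V2}.

For $\cV_1$, take $\alpha=1$ instead. By \eqref{u0} and \eqref{grow}, $P_a\le\exp(C\rho^{-\tau})$. Lemma~\ref{port} gives $\cV_1\ge\exp(-C'\rho^{-\tau})$.

\emph{Incident waves.} By Lemma~\ref{ident}(a) and (c), the power absorbed from a unit plane wave is $O(\cV_0)$. Inserting this in \eqref{rec} gives $b\cV_2^2\lesssim\cV_0$. Hence $\cV_0\gtrsim\rho^{\zeta_+}$ by \eqref{V2}. This is the required bound for $\zeta\le3$, and part (i) gives it for $\zeta>3$.
\end{proof}

\end{document}
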